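\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Special lagrangian fibrations on collapsed regions]{A short construction of special lagrangian fibrations on collapsed regions of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given of Y.~Zhang's theorem on the existence of special lagrangian fibrations on collapsed regions of bounded curvature in Ricci-flat Calabi-Yau manifolds. The ordinary implicit function theorem shows that each point of a nearly flat model lies on exactly one special lagrangian graph of small slope. This uniqueness implies that the graphs are disjoint, that they form a smooth fibration, and that the fibration descends to the manifold.
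\end{abstract}
\maketitle

\section{Introduction}
Special lagrangian submanifolds go back to Harvey and Lawson \cite{HL}, and their deformations were described by McLean \cite{Mc}. Strominger, Yau and Zaslow \cite{SYZ} predicted that they fibre Calabi-Yau manifolds near a large complex structure limit. In the metric form of this prediction (\cite{KS}, \cite{GW}), the Ricci-flat metrics collapse along the fibres. See \cite{Li2} for a survey and \cite{Li3} for recent progress.

By a closed Ricci-flat Calabi-Yau $n$-manifold $(M,\omega,J,g,\Omega)$ we mean a closed connected Ricci-flat K\"ahler manifold of complex dimension $n$, together with a nowhere zero holomorphic $n$-form $\Omega$. By Bochner's formula, $\Omega$ is parallel. A submanifold $L$ of real dimension $n$ is special lagrangian of phase $\theta$ if
$$\omega|_L=0,\qquad \im\big(e^{\sqrt{-1}\theta}\Omega\big)|_L=0 .$$
We write $i_g(p)$ for the injectivity radius at $p$, and $K_g$ for the sectional curvature.

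Cheeger and Gromov \cite{CG} showed that a sufficiently collapsed region of bounded curvature carries an $F$-structure of positive rank. Zhang proved the following counterpart for Calabi-Yau manifolds \cite[Theorem 1.1 and Remark 1.2]{Zh}. Our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Given $n\in\mathbb{N}$ and $\sigma>1$, there is $\epsilon=\epsilon(n,\sigma)>0$ with the following property. Let $(M,\omega,J,g,\Omega)$ be a closed Ricci-flat Calabi-Yau $n$-manifold with $[\omega]\in H^2(M,\Z)$, and let $p\in M$ satisfy
\begin{itemize}
\item[i)] $i_g(p)<\epsilon$, and $|K_g|\le 1$ on $B_g(p,1)$;
\item[ii)] the class of $\Omega$ in $H^n(B_g(p,\sigma i_g(p)),\C)$ is not zero.
\end{itemize}
Then there are an open set $W\supset B_g(p,\sigma i_g(p))$, a number $\theta\in\R$, an orbifold $B$ and a continuous surjection $f:W\to B$, all of whose fibres are smooth, compact, connected, embedded special lagrangian submanifolds of phase $\theta$.
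\end{theorem}

\begin{remark}
The map $f$ that we obtain is the quotient of a trivial $C^\infty$ torus bundle over an open subset of $\R^n$ by a finite group, which acts freely on the total space.
\end{remark}

The only earlier proof we know is Zhang's, whose analytic part is summarized in \cite[\S2.7]{Li1} and \cite[\S4.6]{Li2}. A blow-up reduces the problem to a perturbation of the flat fibration of $T^n\times\R^n$. In \cite[\S4]{Zh} the perturbed tori are labelled by their mean height $y\in\R^n$. They are found with Ruan's quantitative implicit function theorem \cite{Ru}, after uniform estimates for the error term, for the inverse of the perturbed linearization, and for the variation of the linearization. A further estimate, for the derivative of the solution in $y$, shows that the tori are disjoint. Equivariance under the covering group is then checked by a computation.

We label a torus instead by \emph{a point through which it passes}, and measure it only by its \emph{slope}, which does not depend on the chosen point. Translations move every point to the origin, so the ordinary implicit function theorem at a single flat torus gives exactly one solution of small slope through each point. Two solutions that meet are therefore equal, and symmetries permute the solutions. Their tangent planes form a smooth plane field, so they are smooth and form a smooth fibration. None of the estimates just listed is needed, nor is the regularity theory of minimal submanifolds. The only operator to be examined is $d+d^*$ on a flat torus.

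\begin{remark}
The blow-up in \S3, including the way integrality and condition ii) enter, is Zhang's \cite[\S3]{Zh}; we have only shortened it. The deformation operator and its linearization are McLean's \cite{Mc}. Building a fibration from a unique solution through each point is familiar from Gromov's work on holomorphic curves \cite{Gr}. Obtaining regularity from translations and the implicit function theorem is a form of Angenent's parameter trick \cite{Ang}. No statement of \cite{Zh} is assumed below. The converse results of \cite[\S6]{Zh} are independent of Theorem \ref{main} and are not discussed.
\end{remark}

The paper is arranged as follows. The classical theorems that we use are stated in \S2. We find the flat model in \S3, perturb its fibration in \S4, and deduce Theorem \ref{main} in \S5.

\section{Preliminaries}

\subsection{Cheeger-Gromov convergence}
We use the pointed convergence theorem in its smooth form for Einstein metrics (see \cite{An} and \cite[Chapter 11]{Pe}).

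\begin{theorem}\label{conv}
Let $(M_k,g_k,p_k)$ be complete connected Ricci-flat manifolds of a fixed dimension, with $i_{g_k}(p_k)\ge1$ and $|K_{g_k}|\le1$ on $B_{g_k}(p_k,k)$. After passing to a subsequence, there are a complete Riemannian manifold $(X,g_\infty,p_\infty)$ and open embeddings $F_k$ into $M_k$, defined on open sets exhausting $X$, such that $F_k(p_\infty)=p_k$ and $F_k^*g_k\to g_\infty$ smoothly on compact sets.
\end{theorem}

Comparing lengths of paths gives $B_{g_k}(p_k,\rho)\subset F_k(B_{g_\infty}(p_\infty,\rho+1))$ for fixed $\rho$ and large $k$. By the Arzel\`a-Ascoli theorem, parallel tensors of bounded norm on the $M_k$ converge smoothly, along a further subsequence, to a parallel tensor on $X$.

\subsection{Discrete Euclidean groups}
The following form of Bieberbach's theorem does not require a compact quotient (see \cite[\S5.4]{Ra}).

\begin{theorem}\label{bieb}
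A discrete group $\Gamma$ of isometries of a Euclidean space has an invariant affine subspace $V$ with the following property. The elements of $\Gamma$ that restrict to translations of $V$ form a normal subgroup $\Lambda$ of finite index, and $V/\Lambda$ is a compact torus, possibly a point.
\end{theorem}

\subsection{Implicit function theorem}
We need only the usual statement (see \cite[Chapter XIV]{La}).

\begin{theorem}\label{ift}
Let $\fB_0,\fB_1,\fB_2$ be Banach spaces, and let $\fF$ be a $C^\ell$ map, $1\le\ell\le\infty$, from a neighbourhood of $(a_0,u_0)\in\fB_0\times\fB_1$ to $\fB_2$. Suppose that $\fF(a_0,u_0)=0$ and that $D_u\fF(a_0,u_0)$ is an isomorphism. For every sufficiently small $\delta>0$ there is $\eta>0$ such that, when $\|a-a_0\|<\eta$, the equation $\fF(a,u)=0$ has exactly one solution $u(a)$ with $\|u-u_0\|<\delta$. The map $a\mapsto u(a)$ is $C^\ell$, and $D_u\fF(a,u(a))$ is an isomorphism.
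\end{theorem}

Fix $\alpha=\frac12$. The one fact that we take from elliptic theory is that, on a flat torus, the Laplacian is an isomorphism from $C^{2,\alpha}$ functions of mean zero to $C^{\alpha}$ functions of mean zero (Schauder theory, see \cite{GT}).

\section{The blow-up limit}
We first describe the model. For a flat torus $T=\R^n/\Lambda$, put
$$Y=T\times\R^n,\qquad Y_r=\{(x,y)\in Y:\ |y|<r\}.$$
A \emph{pair} consists of a real $2$-form and a real $n$-form. It is closed, is exact, or vanishes on a submanifold, if this holds for both forms. The flat pair is
$$\Phi_0=\Big(\sum_j dx_j\wedge dy_j,\ \im dz\Big),\qquad dz=\bigwedge_{j=1}^n(dx_j+\sqrt{-1}\,dy_j).$$
It is exact and invariant under the translations of the group $Y$. A \emph{motion} is a map of $Y$ of the form $(x,y)\mapsto(Ax+a,Ay)$, where $a\in T$, $A\in O(n)$ and $A\Lambda=\Lambda$.

Now fix $n$ and $\sigma$, and let $(M_k,\omega_k,J_k,g_k,\Omega_k,p_k)$ satisfy the hypotheses of Theorem \ref{main} with $\epsilon=1/k$. Multiply $g_k$ and $\omega_k$ by $\lambda_k=i_{g_k}(p_k)^{-2}>k^2$, and multiply $\Omega_k$ by a positive constant so that it has norm one. We keep the same notation. Then $i_{g_k}(p_k)=1$, $|K_{g_k}|\le k^{-2}$ on $B_{g_k}(p_k,k)$, and
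\begin{gather}
\text{$\Omega_k$ is not exact on $B_{g_k}(p_k,\sigma)$,}\label{nonexact}\\
\text{the periods of $\omega_k$ on integral cycles lie in $\lambda_k\Z$.}\label{periods}
\end{gather}

\begin{proposition}\label{model}
There are a flat $n$-torus $T$, a finite group $G$ of motions acting freely on $Y$, and $r>0$ with the following property. Along a subsequence there are constants $c_k\in\C\setminus\{0\}$ and $G$-invariant maps $P_k:Y_{r+2}\to M_k$ such that
\begin{itemize}
\item[i)] $P_k$ induces an open embedding of $Y_{r+2}/G$, and $P_k(Y_r)\supset B_{g_k}(p_k,\sigma)$;
\item[ii)] the pairs $\Phi_k=P_k^*(\omega_k,\im(c_k\Omega_k))$ are exact, and $\Phi_k\to\Phi_0$ in $C^3(Y_{r+2})$.
\end{itemize}
\end{proposition}

\begin{proof}
By \S2.1, a subsequence converges to a complete flat K\"ahler manifold $(X,\omega_\infty)$ with a parallel $(n,0)$-form $\Omega_\infty\ne0$. So $X=\C^n/\Gamma$, where $\Gamma$ is a discrete group of affine unitary maps acting freely. Take $V$ and $\Lambda$ from Theorem \ref{bieb}, and put $T=V/\Lambda$. The tubes
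$$X_r=\{z\in\C^n:\ \operatorname{dist}(z,V)<r\}/\Gamma$$
are relatively compact, exhaust $X$, and deformation retract onto $V/\Gamma$. Choose $r$ with $F_k(X_r)\supset B_{g_k}(p_k,\sigma)$ for large $k$. By \eqref{nonexact}, $H^n(X_r,\C)\neq0$. Hence $\dim V\ge n$.

Pull $F_k^*\omega_k$ and $\omega_\infty$ back to $T$. On each element of a basis of $H_2(T,\Z)$, the periods of $F_k^*\omega_k$ lie in $\lambda_k\Z$ by \eqref{periods}, and they converge to the period of $\omega_\infty$. As $\lambda_k\to\infty$, they are zero for large $k$. Thus $F_k^*\omega_k$ for large $k$, and also $\omega_\infty$, are exact on $T$. An exact form with constant coefficients on a torus is zero. So $V$ is isotropic, and since $\dim V\ge n$ it is lagrangian.

Choose affine unitary coordinates $z=x+\sqrt{-1}y$ in which $V=\R^n$. A unitary matrix that preserves $\R^n$ is real, so each element of $\Gamma$ has the form $(x,y)\mapsto(Ax+a,Ay)$, with $A=I$ for the elements of $\Lambda$. Therefore $\C^n/\Lambda=Y$, the group $G=\Gamma/\Lambda$ acts freely on $Y$ by motions, and $X_r=Y_r/G$. For large $k$, let $P_k$ be the projection $Y_{r+2}\to X$ followed by $F_k$. This gives i).

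We have $P_k^*\Omega_k\to c\,dz$ for a constant $c\neq0$. Identify $T$ with $T\times\{0\}$ and set
$$c_k=\int_Tdz\Big/\int_TP_k^*\Omega_k .$$
Then $c_k\to1/c$, so $\Phi_k\to\Phi_0$. Moreover $\int_TP_k^*\im(c_k\Omega_k)=0$. Thus the closed pair $\Phi_k$ is exact on $T$, and hence on $Y_{r+2}$.
\end{proof}

\section{Local special lagrangian fibrations}
Fix a flat $n$-torus $T$. A \emph{graph} is the image of a map $j_s:T\to Y$, $j_s(x)=(x,s(x))$, with $s\in C^{1,\alpha}(T,\R^n)$. Its \emph{slope} is
$$\|s\|=\sup_x|\nabla s(x)|+\sup_{x\ne x'}\frac{|\nabla s(x)-\nabla s(x')|}{\operatorname{dist}(x,x')^{\alpha}},$$
where matrices have the Euclidean norm. Translations and motions of $Y$ carry graphs to graphs of the same slope. We use three Banach spaces:
\begin{itemize}
\item $\fB_0$ is the space of closed $C^3$ pairs on $\overline{Y_1}$ with zero periods;
\item $\fB_1=\{u\in C^{1,\alpha}(T,\R^n):\ u(0)=0\}$, with the slope as norm;
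\item $\fB_2$ is the space of $C^\alpha$ pairs on $T$ that are closed in the sense of distributions and whose coefficients have mean zero.
\end{itemize}
On $\fB_1$ we have $\sup|u|\le\diam(T)\|u\|$, so the slope is equivalent to the $C^{1,\alpha}$ norm. For $\Phi\in\fB_0$ and $u\in\fB_1$ with $\diam(T)\|u\|<1$, define
$$\fF(\Phi,u)=j_u^*\Phi .$$

\begin{lemma}\label{lin}
The map $\fF$ takes values in $\fB_2$ and is $C^1$. More generally, it is $C^\ell$ when restricted to pairs of class $C^{\ell+2}$ with the $C^{\ell+2}$ norm. We have $\fF(\Phi_0,0)=0$, and $D_u\fF(\Phi_0,0):\fB_1\to\fB_2$ is an isomorphism.
\end{lemma}

\begin{proof}
For smooth $u$, the pair $j_u^*\Phi$ is closed with zero periods, so it lies in $\fB_2$. The same follows for all $u$ by approximation in $C^1$.

Each coefficient of $j_u^*\Phi$ is a sum of terms $a\circ j_u$, with $a$ a coefficient of $\Phi$, multiplied by polynomials in $\nabla u$. Since $C^\alpha(T)$ is a Banach algebra containing $C^1(T)$, only the factors $a\circ j_u$ need attention. Taylor's formula with integral remainder gives
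\begin{align*}
\|a\circ j_{u+v}-a\circ j_u\|_{C^1}&\le C\|a\|_{C^2}\|v\|,\\
\|a\circ j_{u+v}-a\circ j_u-(\partial_ya\circ j_u)v\|_{C^1}&\le C\|a\|_{C^3}\|v\|^2 .
\end{align*}
So the operator $j_u^*:C^{\ell+2}(\overline{Y_1})\to C^1(T)$ is norm continuous in $u$ for $\ell\ge0$, and for $\ell\geq1$ it has derivative $v\mapsto v\cdot j_u^*\partial_y$. By induction it is a $C^\ell$ function of $u$. This proves the differentiability assertions.

Regard $u$ as the $1$-form $\sum u_jdx_j$, and write $dx=dx_1\wedge\dots\wedge dx_n$. Then
$$\fF(\Phi_0,u)=\big(-du,\ \im\det(I+\sqrt{-1}\,\nabla u)\,dx\big),$$
so $\fF(\Phi_0,0)=0$ and $D_u\fF(\Phi_0,0)v=-(dv,(d^*v)\,dx)$. An element $v$ of the kernel is harmonic, hence constant, hence zero because $v(0)=0$. Given $(\beta,h\,dx)\in\fB_2$, put
$$w=d^*\Delta^{-1}\beta+d\Delta^{-1}h\in C^{1,\alpha},$$
where $\Delta=dd^*+d^*d$ acts on each coefficient separately. As $d\beta=0$, we have $dw=\beta$ and $d^*w=h$. Thus $v=w(0)-w\in\fB_1$ is a preimage of $(\beta,h\,dx)$.
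\end{proof}

Apply Theorem \ref{ift} at $(\Phi_0,0)$, and fix the resulting constants $\delta$ and $\eta$, with $\delta\diam(T)<1$. They depend only on $T$.

\begin{proposition}\label{fib}
Let $r>0$, and let $\Phi$ be a smooth exact pair on $Y_{r+2}$ with $\|\Phi-\Phi_0\|_{C^3}<\eta$. Then there are open sets $Y_r\subset U\subset Y_{r+1}$ and $D\subset\R^n$, and a diffeomorphism $\Psi:T\times D\to U$, such that $\Phi$ vanishes on each torus $\Psi(T\times\{b\})$. Every motion that preserves $\Phi$ preserves $U$ and permutes these tori.
\end{proposition}

\begin{proof}
Call a graph in $Y_{r+2}$ a \emph{leaf} if its slope is less than $\delta$ and $\Phi$ vanishes on it. Let $q\in Y_{r+1}$, and let $\tau_q$ be translation by $q$. The graphs through $q$ of slope less than $\delta$ are exactly the sets $\tau_q(j_u(T))$ with $u\in\fB_1$ and $\|u\|<\delta$. They lie in $Y_{r+2}$, since $|u|<1$. Such a graph is a leaf if and only if
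\begin{equation}\label{eq}
\fF(\tau_q^*\Phi,u)=0.
\end{equation}
As $\Phi_0$ is translation invariant, $\tau_q^*\Phi$ is within $\eta$ of $\Phi_0$ in $\fB_0$. So \eqref{eq} has exactly one solution $u_q$ of norm less than $\delta$. In other words,
\begin{equation}\label{unique}
\text{\emph{each $q\in Y_{r+1}$ lies on exactly one leaf $L_q$.}}
\end{equation}
The left side of \eqref{eq} is smooth in $(q,u)$ by Lemma \ref{lin}, and its derivative in $u$ is invertible at $(q,u_q)$. By Theorem \ref{ift} and uniqueness, $q\mapsto u_q\in\fB_1$ is smooth.

Put $U=\{q\in Y_{r+1}:\ L_q\subset Y_{r+1}\}$. This set is open because $u_q$ is continuous in $q$, and it contains $Y_r$ because $|u_q|<1$. By \eqref{unique}, it is the disjoint union of all the leaves contained in $Y_{r+1}$. A motion preserves $Y_{r+1}$ and slopes. If it also preserves $\Phi$, it therefore permutes these leaves.

Let $D=\{b\in\R^n:\ (0,b)\in U\}$, and let $s_b$ be the function whose graph is $L_{(0,b)}$. Each leaf meets $\{0\}\times\R^n$ exactly once, so $\Psi(x,b)=(x,s_b(x))$ is a bijection from $T\times D$ to $U$. The matrix $S(q)=\nabla u_q(0)$, which describes the tangent plane of $L_q$ at $q$, is a smooth function of $q$. By \eqref{unique},
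$$\nabla s_b(x)=S(x,s_b(x)).$$
Hence, for $x\in\R^n$, the path $y(t)=s_b(tx)$ solves the smooth ordinary differential equation $\dot y=S(tx,y)x$, with $y(0)=b$ and $y(1)=s_b(x)$. Solutions depend smoothly on their initial value and on the parameter $x$. Solving forwards from $t=0$ shows that $\Psi$ is smooth, and solving backwards from $t=1$ shows that $\Psi^{-1}$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
If no $\epsilon$ works for some $n$ and $\sigma$, choose a counterexample $(M_k,p_k)$ for each $\epsilon=1/k$. The conclusion of the theorem is unaffected by the rescalings of \S3. Take $T$, $G$, $r$, $c_k$, $P_k$ and $\Phi_k$ from Proposition \ref{model}. For large $k$, Proposition \ref{fib} applies to $\Phi_k$. It gives a trivial smooth torus bundle $U\to D$, with $U\supset Y_r$, on whose fibres $\Phi_k$ vanishes.

The pair $\Phi_k$ is $G$-invariant because $P_k$ is. So $G$ acts on $U$ and permutes the fibres, and hence it acts smoothly on $D$. Passing to quotients gives a continuous surjection
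$$f:\ W=P_k(U)\cong U/G\longrightarrow B=D/G$$
from an open set $W\supset B_{g_k}(p_k,\sigma)$ onto an orbifold. Each fibre of $f$ is $P_k(L)$ for a fibre $L$ of $U\to D$. The distinct images of $L$ under $G$ are disjoint, and $G$ acts freely on $U$. So $P_k(L)$ is a compact connected embedded $n$-manifold, the quotient of $L$ by its stabilizer. Both $\omega_k$ and $\im(c_k\Omega_k)$ vanish on it, so it is special lagrangian of phase $\theta=\arg c_k$. Thus $(M_k,p_k)$ satisfies the conclusion, contrary to its choice.
\end{proof}

\end{document}
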